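# Unconditional convergence of spectral decompositions for periodic Schrödinger operators in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the root function expansion of $-\Delta+V$ on a flat torus, with a complex potential of arbitrary size, converges unconditionally after grouping its terms. This was known in dimensions one and two. We prove it in every dimension for rational tori and continuous potentials. In dimension three we prove it for all $L^2$ potentials on rational tori, and for all lattices and quasimomenta when $V$ has an absolutely convergent Fourier series. The last statement is false in every dimension $d\ge4$: we construct operators whose root functions are complete, but for which no ordering and no grouping gives a convergent expansion. For $d\ge5$ the potential can be real analytic.

## 1. Introduction

Djakov and Mityagin [1] call the unconditional convergence of spectral decompositions one of the central problems in the spectral theory of differential operators. They proved it for one-dimensional periodic Dirac operators with $L^2$ potentials [1] and gave a proof for Hill operators with singular potentials [2]. The Dirac result was later extended to $L^1$ potentials and regular boundary conditions [3, 4]. This paper treats periodic Schrödinger operators in several variables.

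### Setting

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, with normalized measure, and let $e_k=e^{ik\cdot x}$. Let $q$ be a real quadratic polynomial with positive definite quadratic part $Q$. Put
$$H_0e_k=q(k)e_k,\qquad H=H_0+V,\qquad V=\sum_m v_me_m .$$
Up to an additive constant, the operators $H_0$ are exactly the Laplacians on flat tori with periodic, antiperiodic or general Bloch boundary conditions.

Call $q$ *rational* if $aq+b$ is integer-valued on $\mathbb Z^d$ for some $a>0$ and $b\in\mathbb R$. An example is $|k+\theta|^2$ with $\theta\in\mathbb Q^d$. Let $\mathcal A$ be the class of potentials with $\sum|v_m|<\infty$. It contains all smooth potentials.

Write $P_\Omega$ for the Riesz projection of a finite set $\Omega\subset\sigma(H)$, and $S(E)$ for that of the eigenvalues with real part less than $E$. The property in question is:

> **(U)** There are $E_1<E_2<\dots\to\infty$ such that, for every $f\in L^2$, the series
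> $$S(E_1)f+\sum_{j\ge1}\big(S(E_{j+1})-S(E_j)\big)f$$
> converges unconditionally to $f$.

Under (U) the root functions form a Riesz basis with parentheses.

### Previous results

Keldysh's theorem gives completeness of the root functions in every dimension. The Markus–Matsaev theory [5, §6], surveyed in [6], gives (U) for bounded $V$ in two situations. The first is that $H_0$ has $O(E)$ eigenvalues below $E$, which means $d\le2$. The second is that $\sigma(H_0)$ has infinitely many gaps of length at least some $g>2\|V\|_\infty$. Motovilov and Shkalikov [7] prove a general theorem of the second kind. On the standard torus it gives one block for each free eigenvalue when $\|V\|_\infty<1/2$.

Recently Mityagin and Siegl [8] treated spheres, harmonic oscillators and Landau Hamiltonians in higher dimensions. In their setting the perturbation becomes small, relative to the gaps, at high energy.

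These results do not cover large potentials on tori of dimension $d\ge3$. On the standard torus the gaps are bounded and the perturbation does not become small. For example, a potential $V(x_1)$ can move infinitely many eigenvalues by the same large amount. To my knowledge, neither a general convergence theorem nor a counterexample was known in this setting.

### New results

**Theorem A (rational tori, all dimensions).** *Let $q$ be rational, normalized to be integer-valued. Let $V$ be continuous, or let $V\in L^\infty\cap H^s(\mathbb T^d)$ for some $s>0$. Then $e^{2\pi iH}$ has countable spectrum. For all but countably many $E\in\mathbb R$, the projections $P_n=S(E+n+1)-S(E+n)$ satisfy*
$$f=\sum_{n\in\mathbb Z}P_nf\quad\text{unconditionally},\qquad \sum_n\|P_nf\|^2\asymp\|f\|^2 .$$

**Theorem B (dimension three).** *Let $d\le3$. Then (U) holds in each of the following cases:*

1. *$q$ is rational and $V\in L^2$;*
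2. *$q$ is arbitrary and $V\in\mathcal A$.*

**Theorem C (counterexamples).** *Let $d\ge4$ and*
$$q(k)=\tfrac12|k+\theta|^2-\tfrac12|\theta|^2,\qquad \theta=(\tfrac12+\alpha,\tfrac12,\dots,\tfrac12).$$
*There are an irrational $\alpha\in(0,1)$ and $V\in\mathcal A$ such that:*

1. *$\|P_{\Omega_j}\|\to\infty$ for every increasing sequence of finite sets $\Omega_j$ with union $\sigma(H)$;*
2. *$L^2$ has no Schauder decomposition, even a conditional one, into finite-dimensional $H$-invariant subspaces.*

*If $d\ge5$, such a $V$ exists for every irrational $\alpha\in(0,1)$, and for suitable $\alpha$ it is real analytic.*

**Corollary.** *Property (U) holds for all lattices, all quasimomenta and all $V\in\mathcal A$ if and only if $d\le3$.*

**Boxes.** Theorems A and B apply to Dirichlet and Neumann problems on rectangular boxes. Reflect $V$ evenly, and restrict to the reducing subspace of functions that are odd, or even, in each variable. Thus (U) holds for all continuous potentials on a cube of any dimension. It also holds for all potentials smooth up to the boundary on any three-dimensional box, since their even extensions have Fourier coefficients $O(\prod_i(1+|m_i|)^{-2})$.

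**Periodic conditions.** Conclusion 1 of Theorem C also occurs with periodic conditions on a flat torus of any dimension at least five. Use the form $\frac12|k+c\theta|^2+c^2$ on $\mathbb Z^d\times\mathbb Z$ and the same potential. The sector $c=1$ is a direct summand equal to $H$ plus a constant.

### Sources of the methods

Induction over resonant sublattices is familiar from the self-adjoint theory [9, 10], and the partition of unity in Lemma 2 from the theory of limit operators. Section 4 combines the factorization $KVK$ of [1] with determinants in the manner of Markus and Matsaev, and with an average over the energy. Section 5 uses Hall's lemma and a determinant inequality from trace class scattering theory (Birman–Entina). Potentials with one-sided Fourier support go back to Gasymov; see Veliev [11] for several variables.

## 2. Preliminaries

We identify $L^2$ with $\ell^2(\mathbb Z^d)$ and write $P_{lk}=\langle Pe_k,e_l\rangle$. Put
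$$\langle t\rangle=1+|t|,\quad R=(H-z)^{-1},\quad R_0=(H_0-z)^{-1},\quad \delta_m(k)=q(k+m)-q(k).$$
Schatten norms are denoted by $\|\cdot\|_{(p)}$, and $S_0(E)$ is $S(E)$ for $V=0$. Constants may depend on $q$ and $V$, but not on the energy or on frequencies.

We use three standard facts. First, in all our cases $V$ is $H_0$-compact and $R_0$ lies in a Schatten class. By Keldysh's theorem [5, §4], the root vectors of $H$ and of $H^*=H_0+\bar V$ are complete.

Second, if the line $\operatorname{Re}z=E$ misses both spectra, then
$$S(E)-S_0(E)=-\frac1{2\pi}\lim_{Y\to\infty}\int_{-Y}^Y(R-R_0)(E+iy)\,dy. \tag{1}$$
Indeed, $\|R-R_0\|=o(1/|z|)$ on large semicircles to the left of the line.

Third, regularized determinants satisfy the Carleman inequality [12, XI.9]:
$$|\det\nolimits_p(I+X)|\,\big(1+\|(I+X)^{-1}\|\big)\le\exp\big(C_p(1+\|X\|_{(p)}^p)\big). \tag{2}$$

**Lemma 1.** *If $\liminf_{E\to\infty}\|S(E)\|<\infty$, then (U) holds.*

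*Proof.* This is a standard blocking argument. Take $E_j\to\infty$ with $S(E_j)$ bounded. By completeness, $S(E_j)$ and $S(E_j)^*$ tend strongly to $I$. So the finite rank operators $D_j=S(E_j)-S_0(E_j)$ and their adjoints tend strongly to zero.

After passing to a subsequence, we can therefore choose disjoint finite subsets of $\mathbb Z^d$ whose coordinate projections $\Pi_j$ satisfy $\|D_j-\Pi_jD_j\Pi_j\|\le2^{-j}$. Then all finite sums of distinct $D_j$ are uniformly bounded. Hence so are all finite sums of distinct projections $S(E_{j+1})-S(E_j)$. Together with completeness, this gives (U). ∎

## 3. Proof of Theorem A

Here $q$ is integer-valued. Apart from boundedness, we need one property of $V$: for each $\varepsilon>0$ there is a trigonometric polynomial $V'$ with
$$\|(V-V')u\|\le\varepsilon\|\langle H_0-n\rangle u\|\qquad(n\in\mathbb Z,\ u\in D(H_0)). \tag{3}$$

For continuous $V$ this is clear. For $V\in L^\infty\cap H^s$ we use the Bourgain–Demeter Strichartz estimate [13]. With Galilean invariance, it gives
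$$\|\phi\|_{L^{2(d+2)/d}}\le C_\eta M^\eta\|\phi\|\qquad(\eta>0)$$
for every eigenfunction $\phi$ of $H_0$ with frequencies in a cube of side $M$.

The smooth dyadic pieces $V_M$ of $V$ satisfy $\|V_M\|_{L^{d+2}}\le CM^{-2s/(d+2)}$ by interpolation. Split an arbitrary eigenfunction into frequency cubes of side $M$. Almost orthogonality and Hölder's inequality give $\|V_M\phi\|\le CM^{-s/(d+2)}\|\phi\|$. Now sum over large dyadic $M$, expand $u$ in eigenspaces and apply Cauchy–Schwarz. This proves (3).

### Reduction to sublattices

A *flat* is a nonempty intersection of $\mathbb Z^d$ with an affine subspace. Its dimension is that of its affine hull. There are countably many flats. The compression $H_A$ of $H$ to $\ell^2(A)$ has compact resolvent, so
$$\Sigma=\mathbb Z+\bigcup_{A\text{ flat}}\sigma(H_A)$$
is countable. Fix $z\notin\Sigma$ and put
$$\nu(A,n)=\inf_{\|u\|=1}\|(H_A-n-z)u\|>0\qquad(n\in\mathbb Z).$$

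**Lemma 2.** *For each $\varepsilon\in(0,1)$ there is $L$ with the following property. If $\nu(A,n)<1$, there is a nonempty $Y\subset A$, contained in a cube of side $L$, such that $|q-n|\le L$ on $Y$ and the flat $A'$ spanned by $Y$ satisfies*
$$\nu(A',n)\le\nu(A,n)+\varepsilon .$$

*Proof.* Take a unit vector $u$ with $\|(H_A-n-z)u\|<\nu(A,n)+\varepsilon/4$. Then $\|\langle H_0-n\rangle u\|\le C$, with $C$ independent of $A$ and $n$.

For $b\in\mathbb Z^d$ and an integer $L$, let $\chi_b$ be $L^{-d/2}$ times the indicator of $b+[0,L)^d$. Then
$$\sum_b\chi_b^2=1,\qquad \sum_b|\chi_b(k+m)-\chi_b(k)|^2\le C|m|/L.$$
Choose $V'$ in (3) sufficiently close to $V$, and then choose $L$ large. We obtain $\big(\sum_b\|[V,\chi_b]u\|^2\big)^{1/2}\le\varepsilon/4$. Since $\sum_b\|\chi_bu\|^2=1$, some $w=\chi_bu/\|\chi_bu\|$ satisfies
$$\|(H_A-n-z)w\|\le\nu(A,n)+\varepsilon/2 .$$

Again $\|(H_0-n)w\|\le C$. Let $Y=\{k\in\operatorname{supp}w:|q(k)-n|\le L\}$, which is nonempty for large $L$. Put $w'=1_{A'}w$. Then $\|w-w'\|\le C/L$, and
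$$(H_{A'}-n-z)w'=1_{A'}(H_A-n-z)w-1_{A'}V(w-w').$$
The claim follows for large $L$. ∎

For fixed $L$, the pairs $(A',n)$ in Lemma 2 yield only finitely many values $\nu(A',n)$. To see this, choose $k_0\in Y$. There are finitely many possibilities for the set $Y-k_0$ and for the integer values of $q(k_0+\cdot)-n$ on it. The function $q(k_0+m)-n-Q(m)$ is affine in $m$, so these data determine it on $A'-k_0$. Since $V$ commutes with translations of $\mathbb Z^d$, they determine $H_{A'}-n$ up to unitary equivalence.

Now set $c_{-1}=1$ and
$$c_r=\min\big(1,\ \inf\{\nu(A,n):\dim A\le r,\ n\in\mathbb Z\}\big).$$
Suppose $c_{r-1}>0$, and apply Lemma 2 with $\varepsilon=c_{r-1}/3$. If $\dim A\le r$ and $\nu(A,n)<\varepsilon$, then $\nu(A',n)<c_{r-1}$. This forces $\dim A'=r$, so $A'=A$. Thus $\nu(A,n)$ belongs to a fixed finite set of positive numbers, and $c_r>0$.

By induction $c_d>0$. In particular,
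$$\sup_{n\in\mathbb Z}\|(H-n-z)^{-1}\|<\infty\qquad(z\notin\Sigma). \tag{4}$$

### The expansion

The Gearhart–Prüss theorem [14] states that for a $C_0$-semigroup $e^{tG}$ on a Hilbert space, $1\notin\sigma(e^{2\pi G})$ if and only if the resolvents $(G-in)^{-1}$, $n\in\mathbb Z$, exist and are uniformly bounded. Apply it to $G=i(H-z)$. By (4), the invertible operator $U=e^{2\pi iH}$ has spectrum in the countable set $e^{2\pi i\Sigma}$.

Let $E\notin\operatorname{Re}\Sigma$. The ray $e^{2\pi iE}[0,\infty)$ misses $\sigma(U)$. So we can define a bounded operator $B=(2\pi i)^{-1}\log U$ with spectrum in $\{E<\operatorname{Re}z<E+1\}$. It commutes with $e^{itH}$.

The group $\Phi(t)=e^{itH}e^{-itB}$ is $2\pi$-periodic. It is therefore unitary for the equivalent inner product $\int_0^{2\pi}\langle\Phi(t)f,\Phi(t)g\rangle\,dt$. For that inner product, $L^2$ is the orthogonal sum of the spaces
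$$X_n=\{f:\Phi(t)f=e^{int}f\text{ for all }t\}.$$
Each $X_n$ is invariant, and $H=n+B$ on it. Since $H$ has compact resolvent, $X_n$ is finite-dimensional. The eigenvalues of $H|_{X_n}$ lie in the strip $E+n<\operatorname{Re}z<E+n+1$. These strips are disjoint, so the projection onto $X_n$ is $P_n$. This proves Theorem A. ∎

## 4. Proof of Theorem B(1)

In this section and the next, $d\le3$. We subtract a constant so that $v_0=0$, and write $\mathbb E$ for the average over integers $n\in[N^2,2N^2]$.

For $m\ne0$, the affine function $\delta_m$ has a partial derivative of size at least $c|m|$. Fixing the other coordinates gives
$$\#\{k:|k|\le N,\ |\delta_m(k)|\le b\}\le CN^2(1+b/|m|). \tag{5}$$
The factor $N^2$ matches the number of energies being averaged. This is why dimension three is the threshold.

Let $q$ be integer-valued and $V\in L^2$. Put $\beta=15/32$ and $K_n=\langle H_0-n\rangle^{-\beta}$.

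**Lemma 3.** $\mathbb E\|K_nVK_n\|_{(4)}\le C$, *uniformly in $N$.*

*Proof.* For dyadic $a\ge1$, let $\Pi_a$ project onto $a\le\langle q(k)-n\rangle<2a$. Let $a\le b$ and $m\ne0$. By (5), the number of pairs $(n,k)$ with $\langle q(k)-n\rangle<2a$ and $|\delta_m(k)|\le4b$ is at most
$$C\min(a,N^2)(N^2+a)(1+b/|m|)\le CN^2a(1+b/|m|).$$
So if $W$ has frequencies only in $|m|\ge M\ge1$, then
$$\mathbb E\|\Pi_bW\Pi_a\|_{(2)}^2\le Ca(1+b/M)\|W\|_{L^2}^2. \tag{6}$$

Split $V$ at frequency $b^{1/4}$. By (6), the high part contributes at most $Ca^{1/2}b^{3/8}$ to $\mathbb E\|\Pi_bV\Pi_a\|_{(4)}$. The low part has supremum norm at most $Cb^{3/8}$. By (6) with $M=1$ and the inequality $\|X\|_{(4)}^2\le\|X\|\,\|X\|_{(2)}$, it contributes at most $Ca^{1/4}b^{7/16}$.

Both bounds, multiplied by $(ab)^{-\beta}$, are summable over dyadic $a\le b$. The blocks with $a>b$ are handled by taking adjoints. ∎

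Choose a sequence $n\to\infty$ along which $Y_n=K_nVK_n$ is bounded in $\|\cdot\|_{(4)}$. For $\zeta=x+iy$ with $1/4<x<3/4$, put
$$X_n(\zeta)=Y_nK_n^{-2}R_0(n+\zeta).$$
Since $\sigma(H_0)\subset\mathbb Z$,
$$\|X_n(\zeta)\|_{(4)}\le C\langle y\rangle^{2\beta-1},\qquad \|K_n^{-1}R_0(n+\zeta)\|\le C\langle y\rangle^{\beta-1}.$$

The holomorphic functions $\det_4(I+X_n)$ are thus uniformly bounded, and tend uniformly to $1$ as $|y|\to\infty$. A subsequence converges locally uniformly to a function that is not identically zero. Choose $x$ so that the line $x+i\mathbb R$ misses its zeros and also misses $\sigma(H)+\mathbb Z$. By (2), the operators $(I+X_n)^{-1}$ are uniformly bounded on this line for all large $n$ in the subsequence.

The resolvent identity gives $(I+X_n)K_nVR=Y_nK_n^{-1}R_0$, and hence
$$R-R_0=-K_n^{-1}R_0\,(I+X_n)^{-1}Y_n\,K_n^{-1}R_0 .$$
On $n+x+i\mathbb R$ this has norm at most $C\langle y\rangle^{2\beta-2}$, which is integrable. By (1), the projections $S(n+x)$ are uniformly bounded. Lemma 1 applies. ∎

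## 5. Proof of Theorem B(2)

For irrational $q$ we cannot rely on gaps of fixed length in $\sigma(H_0)$. We first prove a matrix lemma whose constants do not depend on the size of the matrix or on the spacing of its eigenvalues. It uses the following form of Hall's lemma.

**Lemma 4.** *Let $\rho\ge1$, and let $w\ge0$ be superharmonic in $D=\{|z|<2\rho,\ \operatorname{Im}z>0\}$. Then*
$$\big|\{x\in(0,1):\sup_{0<y\le\rho}w(x+iy)>t\}\big|\le C_\rho\,w(i\rho)/t .$$

*Proof.* The set $\{w>t\}$ is open. Choose finitely many closed horizontal segments in it, of height at most $\rho$, whose projections to $(0,1)$ are disjoint and cover at least half the measure in question. Let $J$ be the union of the projections and $\eta(\xi)$ the height above $\xi\in J$. With $g$ the Green function of $D$, put
$$U(z)=\int_J g\big(z,\xi+i\eta(\xi)\big)\frac{d\xi}{\eta(\xi)} .$$

For $z=x+iy$, comparison with the half-plane gives
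$$g(z,\xi+i\eta)\le\tfrac12\log\Big(1+\frac{4y\eta}{(x-\xi)^2+(y-\eta)^2}\Big).$$
Treating $|y-\eta|\ge y/2$ and $|y-\eta|<y/2$ separately, we get
$$\frac g\eta\le\frac{2y}{(x-\xi)^2+y^2/4}+\frac1y\log\Big(1+\frac{6y^2}{(x-\xi)^2}\Big).$$
Hence $U\le C$. The minimum principle, applied off the segments, gives $w\ge tU/C$. Finally $g(i\rho,\xi+i\eta)\ge c_\rho\eta$, so $U(i\rho)\ge c_\rho|J|$. ∎

**Lemma 5.** *Let $T$ be a Hermitian matrix and $\rho\ge1$. Let $B(z)$ be a holomorphic matrix function near $|z|\le4\rho$, with $\|B(z)\|_{(1)}\le C_0$ on that disc. Put $F(z)=T-z+B(z)$, and assume $\|F(\pm i\rho)^{-1}\|\le1$. Then, for $E$ in a subset of $(0,1)$ of positive measure,*
$$\|F(E+iy)^{-1}\|\le\frac C{|y|}\quad(0<|y|\le\rho),\qquad \Big\|\int_{-\rho}^{\rho}F(E+iy)^{-1}dy\Big\|\le C .$$
*The constant depends only on $\rho$ and $C_0$.*

*Proof. Step 1: factorization.* Write $B=\sum B_jz^j$, so that $\|B_j\|_{(1)}\le C_0(4\rho)^{-j}$. Define $K>0$ by
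$$K^2=\varepsilon I+\sum_j(2\rho)^j(|B_j|+|B_j^*|),$$
with $\varepsilon>0$ so small that $\operatorname{tr}K^2\le4C_0+1$. Polar decomposition and Cauchy–Schwarz give $|\langle B(z)f,g\rangle|\le\|Kf\|\,\|Kg\|$ for $|z|\le2\rho$. Thus $B=KMK$ there, with $M$ holomorphic and $\|M\|\le1$.

Put $G=(T-z)^{-1}$ and $\Gamma=KGK$. For nonreal $z$, the matrices $F$ and $I+M\Gamma$ are invertible simultaneously, and
$$F^{-1}=G-GK(I+M\Gamma)^{-1}MKG,\qquad (I+M\Gamma)^{-1}=I-MKF^{-1}K. \tag{7}$$

*Step 2: bounding $(I+M\Gamma)^{-1}$.* In $D$ we have $\operatorname{Im}\Gamma\ge0$. So $Z=I-i\Gamma$ satisfies $Z^*Z\ge I+\Gamma^*\Gamma$. In particular $\|Z^{-1}\|\le1$, and $u=\log|\det Z|$ is harmonic. If $s_j$ are the singular values of $\Gamma$, then
$$\|\Gamma Z^{-1}\|_{(2)}^2\le\sum_j\frac{s_j^2}{1+s_j^2}\le\sum_j\log(1+s_j^2)\le2u .$$
We have $I+M\Gamma=(I+X)Z$, where $X=(M+i)\Gamma Z^{-1}$ and $\|X\|_{(2)}^2\le8u$. By (2), the superharmonic function
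$$w=C_2(1+8u)-\log|\det\nolimits_2(I+X)|$$
is nonnegative and satisfies $\|(I+M\Gamma)^{-1}\|\le e^w$.

At $z=i\rho$ we have $u\le\|\Gamma\|_{(1)}\le C$, and (7) gives $\|(I+X)^{-1}\|\le C$. The eigenvalues $\xi_j$ of $X(i\rho)$ therefore satisfy $|1+\xi_j|\ge c$ and $\sum|\xi_j|^2\le C$. It follows that $\prod|(1+\xi_j)e^{-\xi_j}|\ge c$, and so $w(i\rho)\le C$.

Apply Lemma 4, and argue in the same way in the lower half-disc with $Z=I+i\Gamma$. Outside a set of $E\in(0,1)$ of measure at most $1/4$,
$$\|(I+M\Gamma)^{-1}(E+iy)\|\le C\qquad(0<|y|\le\rho). \tag{8}$$

*Step 3: integration.* Apply the Hardy–Littlewood maximal inequality to the measure $J\mapsto\operatorname{tr}(K1_J(T)K)$. Outside another set of measure at most $1/4$,
$$\|K1_{[E-r,E+r]}(T)\|^2\le Cr\qquad(r>0).$$
Discard also the finitely many $E$ for which $T-E$ or $F(E)$ is singular.

Split $f=\sum f_r$, $r\in2^{\mathbb Z}$, according to $r/2<|T-E|\le r$. Then
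$$\|KG(E+iy)f\|\le C\sum_r\frac{r^{1/2}}{r+|y|}\|f_r\|.$$
Cauchy–Schwarz and Young's inequality on the dyadic scales give
$$\|KG(E+iy)\|^2\le\frac C{|y|},\qquad \int_{\mathbb R}\|KG(E+iy)f\|^2dy\le C\|f\|^2 .$$
Also $\|\int_{-\rho}^\rho G(E+iy)\,dy\|\le\pi$ by the spectral theorem. Insert these estimates and (8) into (7). The pointwise bound follows at once. For the integral, pair with a second vector and use Cauchy–Schwarz in $y$. ∎

### Reduction to an energy window

Let $V\in\mathcal A$ and $\rho=1+\sum|v_m|$. Let $\Pi$ project onto
$$\mathcal W_n=\{k:|q(k)-n|\le8\rho\}.$$
For $|z-n|\le4\rho$, let $r$ and $R_\perp$ be the inverses of the compressions of $H_0-z$ and $H-z$ to $\ker\Pi$, extended by zero. Both are holomorphic and uniformly bounded. On $\operatorname{ran}\Pi$ put
$$B(z)=\Pi V\Pi-\Pi VR_\perp V\Pi,\qquad F(z)=H_0-z+B(z).$$
The Schur complement formula gives $F^{-1}=\Pi R\Pi$ and
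$$R=R_\perp+(\Pi-R_\perp V\Pi)F^{-1}(\Pi-\Pi VR_\perp). \tag{9}$$
In particular $\|F(n\pm i\rho)^{-1}\|\le1$.

**Lemma 6.** $\mathbb E\sup_{|z-n|\le4\rho}\|B(z)\|_{(1)}\le C$, *uniformly in $N$.*

*Proof.* For $m\ne0$ define
$$\varphi_m(t)=\min\big(\langle t\rangle^{-1},|m|^2\langle t\rangle^{-2}\big),\qquad a_m=\sum_{k\in\mathcal W_n}\big(\varphi_m(\delta_m(k))+\varphi_m(\delta_{-m}(k))\big).$$
Each $k$ belongs to boundedly many windows, and only $|k|\le CN$ occurs. So (5) gives, uniformly in $m$,
$$\mathbb E\,a_m\le C\sum_{b=1,2,4,\dots}(1+b/|m|)\min(b^{-1},|m|^2b^{-2})\le C. \tag{10}$$

Expand
$$B=\Pi V\Pi-\Pi VrV\Pi+\Pi Vr\,(V-VR_\perp V)\,rV\Pi .$$
The diagonal entries of $r$ satisfy $|r(k+m)|\le C\langle\delta_m(k)\rangle^{-1}$ for $k\in\mathcal W_n$. So the last term has trace norm at most
$$C\|\Pi Vr\|_{(2)}\|rV\Pi\|_{(2)}\le C\sum|v_m|^2a_m .$$

At most $Ca_m$ points $k$ have both $k$ and $k+m$ in $\mathcal W_n$. Hence $\|\Pi V\Pi\|_{(1)}\le C\sum|v_m|a_m$. For the same reason, the off-diagonal part of $\Pi VrV\Pi$ has trace norm at most $C\sum_{m+m'\ne0}|v_mv_{m'}|a_{m+m'}$.

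The diagonal part needs a cancellation. Its entry at $k\in\mathcal W_n$ is
$$\tfrac12\sum_mv_mv_{-m}\big(r(k+m)+r(k-m)\big).$$
Note that $\delta_m+\delta_{-m}=2Q(m)$. Fix a large constant $C_1$. If $|\delta_m(k)|>C_1|m|^2$, then both $k\pm m$ lie outside the window, and
$$|r(k+m)+r(k-m)|=2|Q(m)+q(k)-z|\,|r(k+m)r(k-m)|\le C\varphi_m(\delta_m(k)).$$
Otherwise $|\delta_{\pm m}(k)|\le C|m|^2$, and each term separately satisfies $|r(k\pm m)|\le C\varphi_m(\delta_{\pm m}(k))$. Thus the diagonal part has trace norm at most $C\sum|v_mv_{-m}|a_m$. Now average all these bounds using (10). ∎

By Lemma 6, there are arbitrarily large $n$ for which Lemma 5, translated by $n$, applies with a fixed $C_0$. Choose a resulting $E\in(n,n+1)$ whose vertical line misses both spectra.

The factors on either side of $F^{-1}$ in (9) differ from their values at $z=E$ by $O(|y|)$. The two bounds of Lemma 5 therefore give
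$$\Big\|\int_{-\rho}^\rho R(E+iy)\,dy\Big\|\le C.$$
The corresponding integral of $R_0$ has norm at most $\pi$. For $|y|\ge\rho$ we have $\|R-R_0\|\le Cy^{-2}$. By (1), $\|S(E)\|\le C$, and Lemma 1 completes the proof. ∎

## 6. Proof of Theorem C

We construct an infinite chain of eigenvalues in which consecutive terms are much closer than the coupling between them. Any finite set containing the start of the chain must cut it somewhere, and the cut forces a large projection.

Write $k=(a,\ell)\in\mathbb Z\times\mathbb Z^{d-1}$. Put $\tau(x)=x(x+1)/2$ and $\tau(\ell)=\sum\tau(\ell_i)$. Then
$$q(a,\ell)=\alpha a+\tau(a)+\tau(\ell).$$
By Gauss's theorem, every nonnegative integer is a sum of three triangular numbers. So the eigenvalues of $H_0$ are the numbers $\lambda=\alpha a+\tau(a)+h$ with integers $a$ and $h\ge0$. Since $\alpha$ is irrational, $\lambda$ determines $a=a(\lambda)$ and $h=h(\lambda)$. Its level set is
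$$\mathcal L_\lambda=\{(a(\lambda),\ell):\tau(\ell)=h(\lambda)\}.$$

### 6.1. Triangular potentials

Let $\prec$ be the lexicographic order for some ordering of the coordinates. A *frequency* is an $m$ with $v_m\ne0$.

**Lemma 7.** *Let $V\in\mathcal A$. Suppose that all frequencies are $\succ0$, and that every $m\succ0$ with $m_1=0$ is a frequency. Then there is $t\in[1/2,1]$ such that $H=H_0+tV$ has the following properties.*

1. *$\sigma(H)=\sigma(H_0)$.*
2. *For $P=P_\Omega$ we have $P_{kk}=1_\Omega(q(k))$. For $l\ne k$, $P_{lk}=0$ unless $l-k$ is a sum of frequencies.*
3. *Every finite rank projection commuting with the resolvent equals some $P_\Omega$.*

*Proof.* The compact operator $VR_0$ is the norm limit of its finite sections, which are strictly triangular and so nilpotent. It therefore has no nonzero eigenvalue. Thus $R=R_0\sum_{j\ge0}(-tVR_0)^j$ converges locally uniformly off $\sigma(H_0)$, for every $t\in\mathbb C$. The diagonal entries of $R$ are $(q(k)-z)^{-1}$. This gives 1, and contour integration gives 2.

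Fix $\lambda$. Let $\Pi$ project onto $\mathcal L_\lambda$, and let $r$ be $(H_0-\lambda)^{-1}$ on $\ker\Pi$, extended by zero. As above, $Vr$ is quasinilpotent. So $\ker(H-\lambda)$ has the same dimension as the kernel of the Schur complement
$$t\Pi V\Pi-t^2\Pi Vr(I+tVr)^{-1}V\Pi .$$
This matrix is strictly triangular and entire in $t$. Its entry between consecutive points $k\prec k'$ of $\mathcal L_\lambda$ is $tv_{k'-k}+O(t^2)$, with $v_{k'-k}\ne0$. For $t$ outside a countable set, all these entries are nonzero for all $\lambda$. Then each kernel is one-dimensional, so each root subspace is a single Jordan block.

A projection commuting with a Jordan block is $0$ or $I$. Completeness now gives 3. ∎

The partial sum projections of a Schauder decomposition into finite-dimensional invariant subspaces commute with the resolvent and are uniformly bounded. So for these operators, conclusion 1 of Theorem C implies conclusion 2. The potential in the theorem will be $tV$.

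For $P=P_\Omega$, the relation $HP=PH$ reads
$$(q(l)-q(k))P_{lk}=t\sum_\mu v_\mu\big(P_{l,k+\mu}-P_{l-\mu,k}\big). \tag{11}$$

### 6.2. A chain of eigenvalues

Let $p_j/s_j$ be the continued fraction convergents of $\alpha$. The numbers $s_j\alpha-p_j$ alternate in sign and have modulus less than $1/s_{j+1}$.

A *$j$-step* adds $|s_j\alpha-p_j|$ to a number in $\mathbb Z+\alpha\mathbb Z$. It changes the coefficient $a$ of $\alpha$ by $\pm s_j$. A $j$-step and a $(j+1)$-step move $a$ in opposite directions.

Fix a large $j_0$ and increasing integers $\Lambda_j\ge10s_{j+1}^2$. Start at $\lambda=\Lambda_{j_0}$, where $a=0$. While $\Lambda_j\le\lambda<\Lambda_{j+1}$, take a $j$-step or a $(j+1)$-step: choose the one that decreases $a$ if $a\ge0$, and the one that increases $a$ if $a<0$.

Throughout this stage $|a|\le s_{j+1}$, so $|\alpha a+\tau(a)|\le\lambda/5$. Hence every term is an eigenvalue, with $\frac45\lambda\le h(\lambda)\le\frac65\lambda$. Each stage ends after finitely many steps, and the chain tends to infinity.

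Call two consecutive terms joined by a $j$-step a *$j$-link*. Label them $\lambda^\pm$ so that $a(\lambda^+)=a(\lambda^-)+s_j$. Then
$$\lambda^+-\lambda^-=s_j\alpha-p_j,\qquad |a(\lambda^\pm)|\le s_{j+1},\qquad \Lambda_{j-1}\le\lambda^\pm\le\Lambda_{j+1}+1. \tag{12}$$

Say that $\Omega$ *separates* a link if it contains exactly one of its two terms. A finite set containing a long initial part of the chain separates a $j$-link with $j$ large. So it suffices to construct $V$ as in Lemma 7 such that
$$\inf\{\|P_\Omega\|:\Omega\text{ separates a }j\text{-link}\}\to\infty\qquad(j\to\infty). \tag{13}$$

In both constructions below we use the real analytic function
$$W=\varepsilon_0\sum_{m\succ0,\ m_1=0}e^{-|m|}e_m,\qquad \varepsilon_0>0 .$$

### 6.3. The case $d\ge5$

Order lexicographically with the second coordinate first. Take $\Lambda_j=100s_{j+2}^4$ and
$$V=W+e^{ix_2}\sum_{j\ge j_0}s_{j+1}^{-1/2}e^{is_jx_1}.$$
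This belongs to $\mathcal A$ for every irrational $\alpha$, since $s_j$ grows at least geometrically. It is real analytic if $s_{j+1}\ge e^{s_j}$, which can be arranged by choosing the partial quotients.

The frequency $m=(s_j,1,0,\dots,0)$ is not a sum of two or more frequencies. Indeed, such a sum must contain exactly one frequency with nonzero first coordinate, and that frequency is $m$ itself. The remaining ones are $\succ0$ and cannot sum to zero.

Given a $j$-link, put $a=a(\lambda^-)$ and $b=-1-p_j-as_j-\tau(s_j)$. Then $|b|\le4s_{j+1}^2$, so $\tau(b)\le h(\lambda^-)$. At least three coordinates remain, so Gauss's theorem gives a point $k=(a,b,\dots)\in\mathcal L_{\lambda^-}$. For $l=k+m$,
$$q(l)-q(k)=\alpha s_j+as_j+\tau(s_j)+b+1=s_j\alpha-p_j .$$
Thus $l\in\mathcal L_{\lambda^+}$.

By Lemma 7, only $\mu=m$ contributes to (11). If $\Omega$ separates the link, then $|P_{ll}-P_{kk}|=1$, and so
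$$\|P_\Omega\|\ge|P_{lk}|=\frac{t\,s_{j+1}^{-1/2}}{|s_j\alpha-p_j|}\ge\tfrac12s_{j+1}^{1/2}.$$
This proves (13).

### 6.4. The case $d=4$

The map $\ell\mapsto2\ell+(1,1,1)$ identifies $\{\ell:\tau(\ell)=h\}$ with
$$\mathcal E_h=\{x\in\mathbb Z^3:|x|^2=8h+3\}.$$
We use three known facts, stated in this form in [15, §§2.1–2.2].

- $|\mathcal E_h|=h^{1/2+o(1)}$ (Gauss, Siegel).
- Uniformly over planes, a plane contains at most $h^{o(1)}$ points of $\mathcal E_h$ (Jarník).
- For each $g\in C^\infty(S^2)$, the average of $g(x/|x|)$ over $\mathcal E_h$ equals the mean of $g$ up to $O_g(h^{-1/30})$ (Duke [16], Golubeva–Fomenko).

By the uniform boundedness principle on $C^\infty(S^2)$, the last error is at most $C\|g\|_{C^r}h^{-1/30}$ for some fixed $r$. Testing with bump functions gives $\gamma\in(0,1/2)$ such that, for large $h$,
$$\text{every cap of angular radius }\omega\in[h^{-\gamma/2},1]\text{ contains }\asymp\omega^2|\mathcal E_h|\text{ points.} \tag{14}$$

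Choose $\kappa\in(0,1)$ with $(1+\kappa)^3(1-\gamma)<1$. In particular $(1+\kappa)^3<2$. Choose $\alpha$ with $s_{j+1}\asymp s_j^{1+\kappa}$, and take $\Lambda_j=10s_{j+2}^2$. Order lexicographically with the first coordinate first. The potential will be
$$V=W+\sum_{j\ge j_0}c_j\sum_{m'\in\mathcal M_j}e_{(s_j,m')},\qquad c_j=s_j^{-1-\kappa/2},$$
where $\mathcal M_j\subset\mathbb Z^3\setminus\{0\}$ and $|\mathcal M_j|\le2s_j^{1+\kappa/4}$. For small $\varepsilon_0$ and large $j_0$ we have $\sum|v_m|\le1$, whatever these sets are.

**Choice of $\mathcal M_j$.** Suppose the earlier sets have been chosen. Put
$$\psi_j(k)=\sum_{\mu_1<s_j}|v_\mu|\big(\langle\delta_\mu(k)\rangle^{-1}+\langle\delta_{-\mu}(k)\rangle^{-1}\big).$$
Consider a $j$-link, and write $s=s_j$ and $N=\sqrt{\lambda^-}$. By (12),
$$s_{j+1}\le N\le Cs^{(1+\kappa)^3}.$$
The estimates below are uniform in the link and in the earlier choices, so $j_0$ can be fixed in advance.

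Every frequency $\mu=(\mu_1,\mu')$ has $\mu'\ne0$. On either level set $\mathcal L_{\lambda^\pm}$, the function $\delta_\mu$ is a constant plus $\mu'\cdot\ell$. Its values differ by integers, and by the bound for planes each is taken at most $N^{o(1)}$ times. The same holds for $\delta_{-\mu}$. Hence
$$\sum_{k\in\mathcal L_{\lambda^\pm}}\psi_j(k)\le N^{o(1)}.$$
Call $k$ *good* if $\psi_j(k)\le N^{-1+\kappa/4}$. Each level set has $N^{1+o(1)}$ points, so all but a proportion $o(1)$ of them are good.

Consider the pairs $(k,l)\in\mathcal L_{\lambda^-}\times\mathcal L_{\lambda^+}$ whose images on the two spheres make an angle at most $\omega=s/N$. Our choice of $\kappa$ makes (14) applicable. So each point is paired with a proportion $\asymp\omega^2$ of the other level set. Removing the points that are not good therefore removes a proportion $o(1)$ of the pairs. At least $s^{2-o(1)}$ pairs remain.

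We have $|h(\lambda^+)-h(\lambda^-)|\le CsN$, so the radii of the spheres differ by $O(s)$. Thus each remaining pair has $l-k=(s,m')$ with $|m'|\le Cs$. The value $m'=0$ accounts for at most $N^{1+o(1)}$ pairs, which is negligible. A given $m'\ne0$ confines $k$ to a plane, so it accounts for at most $N^{o(1)}$ pairs. The good pairs therefore have at least $s^{2-o(1)}$ distinct nonzero differences $m'$.

Choose $\lceil s^{1+\kappa/4}\rceil$ points independently and uniformly from $\{m'\in\mathbb Z^3:0<|m'|\le Cs\}$. The probability of missing all these differences is at most $\exp(-s^{\kappa/4-o(1)})$. By (12) there are only $s^{O(1)}$ $j$-links. So we can choose $\mathcal M_j$ such that every $j$-link has good points $k\in\mathcal L_{\lambda^-}$ and $l\in\mathcal L_{\lambda^+}$ with
$$l-k\in\{s_j\}\times\mathcal M_j. \tag{15}$$

**Entries within a slice.** If $\varepsilon_0$ is small enough, every $P=P_\Omega$ satisfies
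$$\sum_{k'\ne k,\ k'_1=k_1}\big(|P_{k'k}|+|P_{kk'}|\big)\le\tfrac14\qquad\text{for all }k. \tag{16}$$
Indeed, all frequencies have nonnegative first coordinate. So the entries of $R$ within the slice $k_1=a$ involve only $W$, and their poles lie in $\alpha a+\mathbb Z$. We may compute the residues on the circles of radius $1/2$ about these points.

Let $\mathcal C$ be the union of all these circles. For $k$ in the slice, $|q(k)-z|\ge1/2$ on $\mathcal C$ and $\int_{\mathcal C}|q(k)-z|^{-2}|dz|\le C$. By Cauchy–Schwarz, the term of order $r\ge1$ in the Neumann series contributes at most $C(2\eta)^r$ to (16). Here $\eta$ is the sum of the Fourier coefficients of $W$, and $C$ is absolute. Summing over $r$ proves (16).

**Conclusion.** Let $\Omega$ separate a $j$-link, and put $P=P_\Omega$. Identity (11) shows that all entries satisfy
$$|P_{l'k'}|\le3\|P\|\,\langle q(l')-q(k')\rangle^{-1}. \tag{17}$$
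Now apply (11) to the pair in (15). Its right side has four parts.

- The term $\mu=l-k$ has modulus $tc_j$.
- The other terms with $\mu_1=s_j$ total at most $tc_j/2$, by (16).
- The terms with $\mu_1>s_j$ vanish, by Lemma 7.
- The terms with $\mu_1<s_j$ total at most $C\|P\|(\psi_j(k)+\psi_j(l))$, by (17) and $|q(l)-q(k)|\le1$.

The left side has modulus at most $\|P\|/s_{j+1}$. Since $k$ and $l$ are good and $N\ge s_{j+1}$,
$$c_j/4\le C\|P\|\,s_{j+1}^{-1+\kappa/4}.$$
Hence $\|P\|\ge c\,s_j^{\kappa(1-\kappa)/4}$. This proves (13) and completes the proof of Theorem C. ∎

## 7. Remaining questions

These results do not decide (U) for all bounded measurable potentials on rational tori with $d\ge4$, or for all $L^2$ potentials on irrational three-dimensional tori. They also leave open whether the counterexample in dimension four can be made smooth.
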